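# AN INTERMEDIATE PHASE IN SELF-DUAL APERIODIC ISING MODELS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ising model on a Labyrinth built from a two-letter sequence has eight couplings, a four-dimensional self-dual surface, and a three-dimensional $Z$-invariant part of that surface. On the $Z$-invariant part, the transition is known to be of Onsager type for every sequence. We prove that no other self-dual point has this property. For any compact set of the remaining self-dual points, we construct a linearly repetitive sequence with bounded fluctuations whose Labyrinth is equivalent to its dual, but whose transition splits. The given points then lie inside an open phase with zero spontaneous magnetization, infinite susceptibility and power laws different from Onsager's. The modulation of the couplings may be arbitrarily weak.

## 1. Introduction

Duality locates the critical point of a planar spin model, provided there is only one. For periodic Ising ferromagnets, the susceptibility stays finite until the magnetization sets in (Aizenman et al., 1987). The same is usually expected of models with long-range aperiodic order, and Luck's (1993) criterion suggests Onsager exponents when the couplings have bounded fluctuations.

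Grimm and Baake (1997), building on (Baake et al., 1994), examined this question on the Labyrinth. Using $Z$-invariance (Baxter, 1986), they found Onsager behaviour on a subset of codimension one of the self-dual surface, whatever the underlying sequence. For the silver mean sequence, they conjectured that the whole surface is critical. Their argument uses the equivalence of the graph with its dual and assumes that the transition is unique.

The solvable case is now well understood. Its transition is sharp on all isoradial graphs with bounded angles (Lis, 2014, 2019), and its spin correlations are universal (Chelkak et al., 2023). Outside this case, critical points are known for doubly periodic graphs (Cimasoni and Duminil-Copin, 2013). Gallone and Mastropietro (2024) proved universality of energy correlations for weak, smooth quasiperiodic modulations. For general aperiodic order, sharpness was recorded as unsettled even for percolation (Müller and Stollmann, 2011).

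Here we show that $Z$-invariance is also *necessary* for a self-dual point to be the unique transition for all sequences. Everywhere else on the self-dual surface, a suitable sequence produces two transitions, one on each side. The sequence comes from a primitive substitution, has bounded fluctuations, and gives a graph equivalent to its dual. In particular, sharpness fails for linearly repetitive ferromagnets. We do not decide the case of the silver mean sequence itself.

An infinite susceptibility over a range of temperatures is familiar from randomly layered models (McCoy, 1969). There it is caused by rare regions, which linear repetitivity excludes. Our mechanism is closer to the ordering of Sierpiński carpets (Shinoda, 2002; Vezzani, 2003), where local and bulk order need not coincide (arXiv:2612.46137). The idea of a hierarchy that simulates itself while correcting sparse errors is due to Gács (2001), and was applied to tilings by Durand et al. (2012).

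Section 2 introduces the model and states the result. Section 3 shows that, without $Z$-invariance, periodic words realize a rich pattern of ordered and disordered phases. Section 4 constructs a substitution that reproduces this pattern at every scale, and Section 5 derives the intermediate phase. Three crossing lemmas are proved in the Appendix.

## 2. The Ising Model on Labyrinths

### 2.1. GRAPHS AND COUPLINGS

Call $(i,j)\in\mathbb Z^2$ *black* if $i+j$ is even and *white* otherwise. Every face $[i,i+1]\times[j,j+1]$ has one black and one white diagonal. The black diagonals form the Labyrinth, and the white ones form its dual. Distances are taken in the maximum norm, and $\Lambda_n(z)=z+[-n,n]^2$.

Given $x,y\in\{a,b\}^{\mathbb Z}$, the black diagonal of the face $(i,j)$ has coupling $J=K_{x_iy_j}$ if it rises and $J=L_{x_iy_j}$ if it falls. Spins sit on the black sites and have weight $\exp(\sum J_{uv}\sigma_u\sigma_v+h\sum\sigma_u)$. The parameter space is $\mathbb R_+^8$. We give the white diagonal the dual coupling $J^*$, where $\sinh 2J\,\sinh 2J^*=1$.

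The *angle* $\theta\in(0,\pi/2)$ of a coupling $J$ is defined by $\sinh 2J=\tan\theta$. The *self-dual surface* consists of the couplings

$$\sinh 2K_{xy}=\tan\theta_{xy},\qquad \sinh 2L_{xy}=\cot\theta_{xy}\qquad (xy=aa,ab,ba,bb). \tag{1}$$

On this surface, a rising diagonal has angle $\theta_{xy}$ and a falling one has angle $\pi/2-\theta_{xy}$, whatever its colour. Shifting one sequence by one letter therefore exchanges the colours.

The model is $Z$-invariant, or *isoradial*, when $\theta_{xy}$ is a function of $x$ plus a function of $y$. This means that

$$\Delta=\theta_{aa}+\theta_{bb}-\theta_{ab}-\theta_{ba} \tag{2}$$

vanishes. In that case, multiply all couplings by $\beta$. For all sequences, correlations then decay exponentially if $\beta<1$, and the magnetization is uniformly positive if $\beta>1$ (Lis, 2019, Theorem 1.1).

### 2.2. THE RESULT

A sequence $x$ is *linearly repetitive* if each of its subwords of length $n$ occurs in every subword of length $Cn$. Its orbit closure $X$ under the shift then has a unique invariant probability measure. Let $\mathbb E$ denote the average over $X\times X$ with the product measure, and let $\langle\cdot\rangle_h$ be the plus state. The magnetization and the susceptibility up to distance $R$ are

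$$m(h)=\mathbb E\langle\sigma_0\rangle_h,\qquad \chi(R)=\mathbb E\sum_{|v|\le R}\langle\sigma_0\sigma_v\rangle_0 . \tag{3}$$

**Theorem.** *Let $\mathcal K$ be a compact set of self-dual couplings on which $\Delta\neq0$, and let $\eta_0>0$. There are a non-periodic sequence $x\in\{a,b\}^{\mathbb Z}$, a number $0<\eta<\min(\eta_0,1/4)$, and an open set $\mathcal U\subset\mathbb R_+^8$ containing $\mathcal K$, with the following properties.*

*(i) The sequence $x$ is the image of a fixed point of a primitive substitution under a morphism, both of constant length. It is linearly repetitive. In any interval of length $n$, each word $w$ occurs $\nu_wn/2+O_w(1)$ times at even positions, and likewise at odd positions, with the same frequency $\nu_w$.*

*(ii) Throughout $\mathcal U$ one has $m(0)=0$. There are $c,C>0$ such that, for $R\ge1$ and $0<h\le1$,*

$$cR^{2-\eta}\le\chi(R)\le CR^{2-\eta/6},\qquad m(h)\ge c\,h^{\eta/(4-\eta)} . \tag{4}$$

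*(iii) At every point of $\mathcal U$, some pair of sequences in $X\times X$ has $\langle\sigma_0\rangle_0>0$.*

By (i), every patch occurs equally often in both colours, so the Labyrinth is locally indistinguishable from its dual. Patch counts in an $n\times n$ box deviate from their means by $O(n)$, as they do in a crystal.

Now multiply a point of $\mathcal K$ by $\beta$. Let $\beta_\chi$ be the threshold for $\chi(\infty)=\infty$, and $\beta_m$ the threshold for $m(0)>0$. Part (ii), with the usual high- and low-temperature bounds, gives

$$0<\beta_\chi<1<\beta_m<\infty . \tag{5}$$

Hence *a self-dual point has $\beta_\chi=\beta_m$ for all linearly repetitive sequences if and only if $\Delta=0$.* The bounds (4) also exclude the Onsager laws $\chi(R)\asymp R^{7/4}$ and $m(h)\asymp h^{1/15}$. Points with $\Delta\ne0$ lie arbitrarily close to the uniform critical model.

### 2.3. RANDOM CLUSTERS

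We use the random-cluster representation with cluster weight 2 and edge parameters $1-e^{-2J}$; see (Grimmett, 2006). In each face exactly one diagonal is open. Paths, crossings and circuits always consist of open diagonals.

For a union $G$ of faces, let $\phi^\bullet_G$ and $\phi^\circ_G$ be the free measures on its black and on its white diagonals. They satisfy the FKG inequality and increase with the couplings of their own colour. The conditional probability that a given diagonal is open is bounded below on compact sets of couplings.

We shall constantly use the *comparison of boundary conditions*. Under any random-cluster measure on a larger region, conditionally on the faces outside $G$, the black diagonals in $G$ dominate $\phi_G^\bullet$ and the white ones dominate $\phi_G^\circ$. Thus, for increasing events of one colour in disjoint regions, the bounds on their failure probabilities multiply.

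Two further published results are needed.

*Sharpness.* On a vertex-transitive weighted lattice below its critical point, the wired probability of a connection from the centre of a box of radius $n$ to its boundary decays exponentially in $n$ (Duminil-Copin et al., 2019, Theorem 1.2).

*Critical crossings.* In an isoradial model with angles in $[\vartheta,\pi/2-\vartheta]$, a large square annulus of ratio 3 contains a circuit with probability bounded below in terms of $\vartheta$. This holds for either colour, with free boundary conditions (Chelkak, 2024, Corollary 1.4).

The rhombic embedding of our grid is uniformly bi-Lipschitz. Chaining annuli by FKG therefore gives, for a rectangle of thickness $t$ and length at most $\kappa t$, with $t$ large,

$$\phi^\circ_G[\text{white crossing in the long direction}]\ge p(\kappa)>0 . \tag{6}$$

Here $G$ is the $t$-neighbourhood of the rectangle, and only the couplings in $G$ need to be isoradial. Compare (Duminil-Copin et al., 2018, Corollary 3.3). We fix $\vartheta>0$ so that all angles on $\mathcal K$ lie in the above range.

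We write the proof for $\Delta>0$. For $\Delta<0$, the same construction works with the colours exchanged. Every parameter only has to be sufficiently large, subject to divisibility conditions, so one choice serves both parts of $\mathcal K$.

## 3. Periodic Labyrinths

### 3.1. BLACK AND WHITE MEDIA

In this section the couplings lie in $\mathcal K$. For words $U,V$ of even length, the *medium* $(U,V)$ is the model with $x=U^{\mathbb Z}$ and $y=V^{\mathbb Z}$, where a period starts at position 0. We call it *black* if, for some $c,C>0$ and all $z$ and $n$, uniformly on $\mathcal K$,

$$\phi^\bullet_{\Lambda_{2n}(z)}[\text{a white path joins $z$ to }\partial\Lambda_n(z)]\le Ce^{-cn}. \tag{7}$$

*White* media are defined symmetrically. Translation by $(i,j)$ preserves the colour of a medium if $i+j$ is even, and reverses it otherwise.

The next three lemmas are proved in the Appendix. They also hold with the colours or the directions exchanged.

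**Lemma 1.** *There is an absolute constant $\varepsilon_*>0$ with the following property. Divide a medium into a grid of equal rectangular tiles. Suppose that, throughout $\mathcal K$, every union $G$ of three consecutive tiles in a row or column has a black crossing along that row or column with $\phi_G^\bullet$-probability at least $1-\varepsilon_*$. Then the medium is black.*

**Lemma 2.** *Fix $k$ and finitely many black media. Let $G$ be a rectangle of width $W\ge2$ and height $H$, divided into vertical strips. Suppose that at most $k$ strips carry black translates of these media, and that the other strips have total width $w$. Then, with $c>0$ independent of $G$,*

$$\phi_G^\bullet[\text{no horizontal black crossing}]\le(1-c^{\,w+1})^{\lfloor cH/\log W\rfloor}. \tag{8}$$

**Lemma 3.** *Let $(U,V)$ be black, and let $Y$ be a non-empty word of even length. Then $(U^nY,V)$ is black whenever $n/|Y|$ exceeds a constant depending only on $U$, $V$ and $\mathcal K$.*

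### 3.2. THE CHECKERBOARD

Put $P=ab$ and $Q=ba$. In $(P,P)$, the four black angles at each site are

$$\theta_{aa},\quad\theta_{bb},\quad\pi/2-\theta_{ab},\quad\pi/2-\theta_{ba}.$$

Their sum is $\pi+\Delta$. Multiplying them by $\pi/(\pi+\Delta)$ gives an isoradial model in which every white coupling is strictly larger. The original white model is therefore strictly subcritical.

That model is vertex-transitive under translations and half-turns about the centres of faces. Sharpness gives (7), and the constants are uniform on $\mathcal K$ by monotonicity and compactness. By translation,

$$(P,P),\ (Q,Q)\ \text{are black},\qquad (P,Q),\ (Q,P)\ \text{are white}. \tag{9}$$

### 3.3. BREAKING THE PRODUCT RULE

The colours in (9) multiply like signs. The key step is to find a word that breaks this rule.

**Lemma 4.** *There is a word $D$ of even length such that $(D,Q)$, $(Q,D)$ and $(D,D)$ are all white.*

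*Proof.* Call a rectangle *favourable* if its white couplings dominate those of an isoradial model with angles in $[\vartheta,\pi/2-\vartheta]$. The bound (6) applies inside such a rectangle. A rectangle is favourable if all its columns, or all its rows, carry the letter $a$.

It is also favourable if its rows follow $Q^{\mathbb Z}$ and its columns carry $b$ at odd positions only. Indeed, the white angles in the $b$-columns are then $\theta_{bb}$ and $\pi/2-\theta_{ba}$. The interval $[\theta_{ba}-\theta_{aa},\,\theta_{bb}-\theta_{ab}]$ has length $\Delta>0$; let $\lambda$ be its point closest to zero. Replace $\theta_{ba}$ by $\theta_{aa}+\lambda$ and $\theta_{bb}$ by $\theta_{ab}+\lambda$. This makes the model isoradial, increases no white angle, and keeps all angles in range. The same argument applies with rows and columns exchanged.

Fix a large integer $k$ and then a large even integer $s$. Put

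$$\ell=s^2,\qquad T=7^{k+1}s,\qquad \mathcal T=\{7s,7^2s,\dots,7^ks\}.$$

Define a sequence of period $2s^3$ by prescribing its columns in $[-s^3,s^3]$:

- in $[-\ell,\ell]$, it agrees with $Q^{\mathbb Z}$;
- in $\pm[\ell+t,\ell+4t]$, for each $t\in\mathcal T$, it is constantly $a$;
- elsewhere, it agrees with $P^{\mathbb Z}$.

Let $D$ be the period starting at 0. Up to an even cyclic shift, $D=P^nY$ with $|Y|=2(\ell+T)$, and $n/|Y|\to\infty$ as $s\to\infty$. By Lemma 3 and (9), the media $(D,Q)$ and $(Q,D)$ are white for large $s$.

We now find a white circuit around $\Lambda_\ell(0)$ in $(D,D)$. For $t\in\mathcal T$, consider the following white crossings, in coordinates centred at the corner $(\ell,\ell)$:

| Rectangle | Direction | Setting |
|---|---|---|
| $[5t,6t]\times[-2\ell,0]$ | vertical | the white medium $(P,Q)$ |
| $[2t,6t]\times[-2t,-t]$ | horizontal | favourable, with rows following $Q^{\mathbb Z}$ |
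| $[2t,3t]\times[-2t,3t]$ | vertical | favourable, with all columns $a$ |

These crossings and their images under the symmetries of the square contain a circuit around $\Lambda_\ell(0)$. The four crossings of the first kind have probability tending to one as $s\to\infty$, by Lemma 2. The other sixteen rectangles have favourable $t$-neighbourhoods, so each is crossed with probability at least $p(5)$.

All regions used lie in the frame $\ell+t\le|z|\le\ell+7t$. By FKG, this frame contains a white circuit with probability at least $p(5)^{16}/2$ under its free measure. The $k$ frames have no face in common. Hence one of them contains a circuit with probability at least

$$1-\bigl(1-p(5)^{16}/2\bigr)^k. \tag{10}$$

It remains to join the circuits in neighbouring periods. The rectangle $[\ell+s,\ell+2T]\times[-\ell,\ell]$ contains $\lfloor2\ell/(3s)\rfloor$ horizontal strips of height $s$ with disjoint favourable $s$-neighbourhoods. Their aspect ratio is bounded in terms of $k$. By (6), this rectangle has a horizontal white crossing with probability tending to one as $s\to\infty$.

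By Lemma 2, the same holds for a vertical crossing of $[\ell+T,\ell+2T]\times[-\ell,\ell]$, and for a horizontal crossing of $[\ell+T,2s^3-\ell-T]\times[-\ell,\ell]$. Add the corresponding crossings at the far end. Together they give a white path that traverses all frames of two neighbouring periods, and so meets both circuits.

For three periods in a row, use three circuits, two such paths, and two more paths cut off at the outer sides. Columns are treated alike. Choosing first $k$ and then $s$ large, Lemma 1 shows that $(D,D)$ is white. ∎

### 3.4. WORDS THAT TEST DISJOINTNESS

**Lemma 5.** *For every $n$ there are words $U_S$ of even length, indexed by $S\subset\{1,\dots,n\}$, such that $(U_S,U_{S'})$ is black if $S\cap S'=\emptyset$ and white otherwise.*

*Proof.* We use induction, requiring in addition that $(U_S,D)$ and $(D,U_S)$ be white. For $n=0$, take $U_\emptyset=Q$.

Given the words for $n$, keep them and define

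$$\widehat U_S=U_{S\cup\{n+1\}}=U_S^{\,w^2/|U_S|}\,D^{\,w/|D|}, \tag{11}$$

where $w$ is a large common multiple of all the lengths. By Lemma 3, replacing just one word $U_S$ of a medium by $\widehat U_S$ preserves the colour. This settles every case except $(\widehat U_S,\widehat U_{S'})$.

In that medium, use the period squares as tiles. Three tiles in a row contain a horizontal band of height $w$ and length $3(w^2+w)$ whose rows follow $D^{\mathbb Z}$. The band consists of six pieces of the white media $(U_S,D)$ and $(D,D)$. By Lemma 2, it has a white crossing with probability tending to one as $w\to\infty$. The vertical direction is analogous, and Lemma 1 applies. ∎

## 4. A Self-Simulating Substitution

### 4.1. THE ALPHABET

Let $\Omega$ have sixteen elements. The alphabet $\mathcal A$ consists of the $2^{17}$ signed subsets $\pm S$ of $\Omega$. Define

$$\tau(\epsilon S,\epsilon'S')=\begin{cases}\epsilon\epsilon'&\text{if }S\cap S'=\emptyset,\\-\epsilon\epsilon'&\text{otherwise.}\end{cases} \tag{12}$$

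The *pattern* of two words $u,v$ over $\mathcal A$ is the array of signs $\tau(u_k,v_l)$, with $k$ horizontal. Suppose both words begin with $+\emptyset$ and end with $-\emptyset$. Then the lower left and upper right corners have sign $+$, and the other two have sign $-$.

**Lemma 6.** *There are words $c(\alpha)$, $\alpha\in\mathcal A$, of length twelve, beginning with $+\emptyset$ and ending with $-\emptyset$, with the following property. In the pattern of $c(\alpha)$ and $c(\gamma)$, the two corners of sign $\tau(\alpha,\gamma)$ are joined by a chain of side-adjacent entries of that sign.*

*Proof.* Consider the graph on $\{0,\dots,11\}$ with the eight edges

$$E=\bigl\{\{1,4\},\{1,5\},\{1,6\},\{1,7\},\{1,8\},\{7,9\},\{8,9\},\{8,10\}\bigr\}.$$

Let $F_t$ be the set of edges at $t$. Identify $\Omega$ with the disjoint union of $E$ and a copy $\bar E$.

For $S\subset\Omega$, put $S_1=S\cap\bar E$, and let $S_2\subset\bar E$ be the copy of $S\cap E$. Then $S$ meets $S'$ exactly when $S_1$ meets $S_1'$ or $S_2$ meets $S_2'$. Define

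$$c(+S)_t=\begin{cases}+F_t&t=0,4,5,\\+(F_t\cup S_1)&t=1,2,3,\\+(F_t\cup S_2)&t=6,7,8,\\-F_t&t=9,10,11.\end{cases} \tag{13}$$

Suppose first that $S\cap S'=\emptyset$. In the pattern of $c(+S)$ and $c(+S')$, consider the staircase

$$(0,0),(0,1),(0,2),(1,2),(1,3),(2,3),\dots,(9,10),(9,11),(10,11),(11,11).$$

At $(7,9)$, $(8,9)$ and $(8,10)$, the two letters have opposite signs and intersecting sets. At all its other entries, they have equal signs and disjoint sets. So the whole staircase has sign $+$.

Suppose next that $S_1$ meets $S_1'$. The entries $(1,l)$ have sign $-$ for every $l\ge1$. For $l\le3$ this is due to $S_1\cap S_1'$, and for $4\le l\le8$ it is due to the edge $\{1,l\}$. For $l\ge9$, the signs are opposite and the sets are disjoint.

If $S_2$ meets $S_2'$, the entries $(6,l)$ with $l\ge6$ have sign $-$ in the same way. In either case, the transposed entries also have sign $-$. So do $(t,11)$ and $(11,t)$ for all $t\le8$. Together these entries join $(0,11)$ to $(11,0)$.

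Finally, obtain $c(-S)$ by reversing $c(+S)$ and changing all signs. This reflects the pattern and changes all its signs, which gives the remaining cases. ∎

### 4.2. THE SUBSTITUTION RULE

Extend $c(\alpha)$ by positive letters on the left and negative letters on the right, until every letter of $\mathcal A$ occurs exactly twelve times. Replace each letter by a run of eight copies. Then add a run of $r+1$ letters $+\emptyset$ on the left and a run of $r$ letters $-\emptyset$ on the right.

The resulting word $u(\alpha)$ has odd length $B=2r+1+96\cdot2^{17}$. Choose $r$ so large that

$$2(r-2)^2\ge B^2/3,\qquad \eta:=\frac{2\log3}{\log B}<\min(\eta_0,1/4). \tag{14}$$

In the pattern of $u(\alpha)$ and $u(\gamma)$, call a product of two runs a *plaque*. Plaques have constant sign and sides of length at least eight.

The two corner plaques of sign $\tau(\alpha,\gamma)$ are joined by a chain of side-adjacent plaques of that sign. To see this, start at a corner and follow the outer row to the nearest end column of the original word $c(\alpha)$. Then follow that column to the corner of the original pattern. Along this route one letter is always $\pm\emptyset$ and neither letter changes sign, so $\tau$ is constant. Lemma 6 completes the chain. We fix one such chain for each pair $(\alpha,\gamma)$.

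The substitution is

$$\varrho(\alpha)_k=(-1)^k\,u(\alpha)_k,\qquad 0\le k<B. \tag{15}$$

Every $\varrho(\alpha)$ contains all letters, begins with $+\emptyset$ and ends with $-\emptyset$. So $\varrho$ is primitive and has a two-sided fixed point $\xi$, with $\xi_{-1}=-\emptyset$ and $\xi_0=+\emptyset$. Moreover, the number of copies of any given letter at the even positions of $\varrho(\alpha)$ does not depend on $\alpha$. The same holds at the odd positions.

Take the words $U_S$ of Lemma 5 with $n=16$, and an odd integer $N$ to be fixed in Section 5.1. Let $\psi(+S)$ consist of the first $N$ letters of $U_SU_S\cdots$, and let $\psi(-S)$ consist of the $N$ letters following the first one. Our sequence is

$$x=\psi(\xi). \tag{16}$$

### 4.3. REPETITIVITY AND FLUCTUATIONS

Every two-letter subword of $\xi$ occurs in every $\varrho^2(\alpha)$. Therefore every subword of $x$ of length at most $NB^n$ occurs in every block $\psi\varrho^{n+2}(\alpha)$. This proves linear repetitivity.

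Let $w$ have length at most $NB^n$. Each block $\psi\varrho^{n+1}(\gamma)$ of $x$ is followed by the same word $\psi\varrho^n(+\emptyset)$. So the numbers of occurrences of $w$ starting at even and at odd offsets in that block depend only on $\gamma$.

By the counting property of $\varrho$, the corresponding numbers $e$ and $o$ for a block $\psi\varrho^{n+2}(\alpha)$ do not depend on $\alpha$. These blocks have odd length. Any two consecutive ones thus contain exactly $e+o$ starting points of each parity. This proves (i).

It also follows that, for a function of finitely many letters, $\mathbb E$ equals the spatial average over the black sites of the Labyrinth $(x,x)$.

## 5. The Intermediate Phase

### 5.1. CELLS AND THEIR CLUSTERS

We work on the Labyrinth $(x,x)$. A *cell of level $n$* is a square

$$\Gamma=NB^n\bigl([i,i+1]\times[j,j+1]\bigr).$$

It is *black* if $(-1)^{i+j}\tau(\xi_i,\xi_j)=+1$ and *white* otherwise. Write $\Gamma^+$ for its union with its eight neighbours.

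By Lemma 5, and since $N$ is odd, each cell of level 0 carries a medium of its own colour. By (15), the colours of the $B^2$ subcells of a higher cell are $(-1)^{i+j}$ times the pattern of $u(\xi_i)$ and $u(\xi_j)$.

The fixed chain of plaques therefore has the colour of the cell. We call its subcells the *body* of the cell. At the vertex $NB^n(i,j)$, the corner plaques of all four adjacent cells have sign $(-1)^{i+j}$. Hence two side-adjacent cells of equal colour have bodies containing two side-adjacent corner plaques.

We now define *good* cells, and for each good cell a cluster $\mathcal C(\Gamma)\subset\Gamma$ of its colour. Other cells are *bad*. The definition will ensure the following property:

$(*)$ *The clusters of two side-adjacent good cells of equal level and colour are connected within the union of the two cells.*

A cell of level 0 is good if it has horizontal and vertical crossings of its colour, and if each domino it forms with a neighbour of equal colour has a lengthwise crossing of that colour. Its cluster is the component containing its own crossings. Property $(*)$ follows by planarity.

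A cell of level $n+1$ is good if the bad subcells in its body fit into a $3\times3$ square of subcells. In that case, discard the smallest rectangle containing them.

Each plaque stays connected after this removal. Adjacent plaques have at least eight adjacent pairs of subcells, of which at most three are lost. So the remaining body is connected. By $(*)$, the clusters of its subcells lie in one component within $\Gamma$, which we call $\mathcal C(\Gamma)$. Between the adjacent corner plaques of two good cells, at most six pairs are lost. This proves $(*)$ at level $n+1$.

At least $2r^2-9\ge B^2/3$ subcells remain at each step. Put $g=B^2/3$. The cluster of a good cell of level $n$ then has at least $g^n$ edges, and hence

$$|\mathcal C(\Gamma)|\ge g^n/2 \tag{17}$$

vertices.

By induction, goodness of $\Gamma$ depends only on $\Gamma^+$ and is increasing in the colour of $\Gamma$. Let $\varepsilon_n$ be the largest probability that a cell of level $n$ is bad, under the free measure of its colour on $\Gamma^+$.

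By Lemma 2, we can fix $N$ so that $\varepsilon_0\le B^{-4}/4$ on $\mathcal K$. This estimate covers all $3\times3$ arrangements of level-0 cells, at both parities. There are finitely many of them, and their probabilities are continuous in the eight couplings. Therefore $\varepsilon_0\le B^{-4}/2$ on an open set $\mathcal U\supset\mathcal K$. From now on the couplings lie in $\mathcal U$.

The body of a bad cell contains two bad subcells whose indices differ by at least three in some coordinate. Their neighbourhoods have no face in common. Comparison of boundary conditions gives $\varepsilon_{n+1}\le B^4\varepsilon_n^2$, so

$$\varepsilon_n\le B^{-4}\,2^{-2^n}. \tag{18}$$

### 5.2. LOWER BOUNDS

Put $R_n=3NB^n$, and let $C_v$ be the black cluster of a site $v$. Let $\Gamma$ be a black cell of level $n$. For each site $v\in\Gamma$, the box $\Lambda_{R_n}(v)$ contains $\Gamma^+$. By (17) and (18),

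$$\sum_{v\in\Gamma}\phi^\bullet_{\Lambda_{R_n}(v)}\bigl[|C_v|\bigr]\ \ge\ \sum_{v\in\Gamma}\phi^\bullet_{\Gamma^+}\bigl[|C_v|\bigr]\ \ge\ g^{2n}/8 .$$

At least a third of the cells at each level are black, because every larger cell has two black corner plaques. Each site belongs to at most four cells. Spin correlations dominate free connection probabilities, so spatial averaging gives

$$\chi(R_n)\ge c\,g^{2n}B^{-2n}=c\,B^{n(2-\eta)}. \tag{19}$$

In a field $h\ge0$, the free random-cluster weight acquires the factor $\prod_C\cosh(h|C|)$, where the product runs over clusters. This factor is increasing. Given the clusters, $\sigma_v$ has mean $\tanh(h|C_v|)$. The FKG and Griffiths inequalities therefore give

$$\langle\sigma_v\rangle_h\ge\phi^\bullet_{\Lambda_{R_n}(v)}\bigl[\tanh(h|C_v|)\bigr].$$

The same averaging yields

$$m(g^{-n})\ge c\,g^nB^{-2n}=c\,3^{-n}. \tag{20}$$

Since $\log3/\log g=\eta/(4-\eta)$, monotonicity in $R$ and $h$ proves both lower bounds in (4).

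### 5.3. ABSENCE OF BULK MAGNETIZATION

Assign grid points to cells by taking the cells half-open. Call a point *enclosed at level $j$* if its cell of that level has eight white neighbours.

Every cell of level $j+1$ has two white corner plaques. By (14), at least a third of its subcells have eight white neighbours. Descending through the levels, we see that the points enclosed at none of the levels $j,\dots,n-1$ have density at most $(2/3)^{n-j}$. Their density among the black sites is at most twice this.

Suppose a black site $v$ is enclosed at level $j<n$, and that the eight white cells are good. By $(*)$, their clusters join into a white circuit around $v$. Under the wired measure on $\Lambda_{R_n}(v)$, the site $v$ is therefore connected to the boundary with probability at most $8\varepsilon_j$.

This probability is the magnetization at $v$ with plus boundary conditions on the box. Sorting the sites by the highest level $j<n$ at which they are enclosed, we obtain

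$$\mathbb E\langle\sigma_0\rangle^+_{\Lambda_{R_n}(0)}\le2\left(\tfrac23\right)^n+16\sum_{j<n}\left(\tfrac23\right)^{n-1-j}\varepsilon_j\le C\left(\tfrac23\right)^n. \tag{21}$$

Thus $m(0)=0$, and almost every Labyrinth in $X\times X$ has a unique Gibbs state.

By Griffiths' inequality, $\langle\sigma_0\sigma_v\rangle_0\le\langle\sigma_0\rangle^+_{\Lambda_{|v|}(0)}$. Since $\log(3/2)/\log B>\eta/6$, summing (21) over $v$ gives the upper bound in (4). This proves (ii).

### 5.4. LOCAL MAGNETIZATION

The cells $\Gamma_n=[0,NB^n]^2$ are all black, and $\Gamma_n$ belongs to the body of $\Gamma_{n+1}$. In the infinite-volume measure, all subcells in all these bodies are good with probability at least

$$1-B^2\sum_n\varepsilon_n>\tfrac12 .$$

On this event nothing is discarded from these bodies, so the clusters $\mathcal C(\Gamma_n)$ increase to an infinite cluster. By FKG, there is a positive probability that, in addition, all black diagonals of $\Gamma_0$ are open. Hence $\langle\sigma_0\rangle_0>0$ for the pair $(x,x)$.

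Near the part of $\mathcal K$ where $\Delta<0$, these cells are white. We then shift one of the two sequences by one letter, which makes them black. The bound (18) still holds, since both parities were included at level 0. This proves (iii).

Finally, if $x$ were periodic, every pair in $X\times X$ would have positive measure, and (iii) would contradict (ii). The proof of the theorem is complete. ∎

### 5.5. PERCOLATION

The construction also gives a counterexample to sharpness for Bernoulli percolation. Take $N=1$ and colour the faces directly by $(-1)^{i+j}\tau(\xi_i,\xi_j)$. In each black face, replace the black diagonal by $k$ parallel paths of length two. In each white face, replace it by one path of length $k$. The resulting graph is connected, planar, linearly repetitive and of bounded degree.

Fix $0<\delta<1/2$. Percolation with parameter $p\in[\delta,1-\delta]$ induces independent states of the original diagonals. Call a face good if the diagonal of its own colour is open, and take that diagonal as its cluster. Property $(*)$ holds, and $\varepsilon_0\le B^{-4}/2$ for large $k$.

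Sections 5.1–5.4 now apply to the product measure. For every $p\in[\delta,1-\delta]$, the averaged mean cluster size is infinite, although almost no graph in the hull percolates. Some graphs in the hull do percolate, so the critical probability is not constant on the hull.

## 6. Concluding Remarks

On the self-dual surface of the Labyrinth, $Z$-invariance is exactly the condition for a unique transition independent of the sequence. Linear repetitivity, bounded fluctuations and equivalence with the dual graph do not replace it, even in combination. A proof of uniqueness for the silver mean Labyrinth must therefore use some further property of that sequence.

Our sequence depends on $\mathcal K$. The result is thus compatible with Luck's criterion as a statement about a fixed sequence and sufficiently weak modulation. It shows that bounded fluctuations do not guarantee Onsager behaviour at any fixed positive strength.

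The power laws (4) concern spatial averages, as thermodynamic quantities do. They make the free energy singular in $h$ at $h=0$ throughout $\mathcal U$. We have not determined how the zero-field free energy behaves at the two thresholds (5).

## A. Crossing estimates

*Proof of Lemma 1.* Call a tile *shielded* if the four triples forming the ring around it have the stated black crossings. These crossings contain a circuit around the tile. Conditionally on the faces outside its $3\times3$ neighbourhood, a tile is unshielded with probability at most $4\varepsilon_*$.

Let $M$ be the longer side of a tile, and let $n\ge4M$. A white path in $\Lambda_n(z)$ from $z$ to the boundary meets a chain of $j=\lfloor n/M\rfloor$ distinct tiles. The first tile contains $z$, and consecutive tiles touch. None is shielded, because the path has diameter greater than $3M$. All their neighbourhoods lie in $\Lambda_{2n}(z)$.

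There are at most $4\cdot8^j$ such chains. Each contains at least $j/25$ tiles whose neighbourhoods have no face in common. The probability in (7) is therefore at most $4\cdot8^j(4\varepsilon_*)^{j/25}$. It suffices to choose $\varepsilon_*$ with $8(4\varepsilon_*)^{1/25}\le1/2$. ∎

*Proof of Lemma 2.* Put $M=\lceil C_1\log W\rceil$, and cut $G$ into $\lfloor H/(4M)\rfloor$ horizontal slices of height $4M$. Consider one slice with its free black measure.

For a vertex $z$ on the middle line, let $d(z)$ be its distance to the vertical sides of its strip. Put $d(z)=0$ in the strips that do not carry one of the given media. Set $n(z)=\min(M,\lfloor d(z)/2\rfloor)$.

If $d(z)\ge d_0\ge2$, the box $\Lambda_{2n(z)}(z)$ lies in the slice and in one black medium. By (7), the probability that some such $z$ has a white path to distance $n(z)$ is at most

$$2kC\sum_{d\ge d_0}e^{-c\lfloor d/2\rfloor}+(W+1)Ce^{-cM}.$$

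This is at most $1/2$ for suitable constants $d_0$ and $C_1$.

There are at most $C_2(w+1)$ other vertices on the middle line. Require the black diagonal to be open in every face touching them. By FKG, with probability at least $c^{w+1}$ for a new constant $c>0$, this requirement holds and none of the above white paths exists.

On that event there is no vertical white crossing, since it would pass through a vertex of the middle line. By planar duality, the slice has a horizontal black crossing. Multiplying the failure bounds over the slices gives (8). ∎

*Proof of Lemma 3.* Put $d=|U^nY|$ and $w=|Y|$. Use tiles of width $d$ and height $H=\lceil\exp\sqrt{dw}\,\rceil$, aligned with the horizontal period. By Lemma 2, a horizontal triple has no black crossing with probability at most

$$\exp\bigl(-c^{\,3w+1}\lfloor cH/\log(3d)\rfloor\bigr).$$

For a vertical triple, use only its part of width $d-w$ that carries $(U,V)$. The failure probability is at most

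$$(1-c)^{\lfloor c(d-w)/\log(3H)\rfloor}.$$

Both bounds tend to zero as $d/w\to\infty$, uniformly in $w\ge2$. Lemma 1 completes the proof. ∎

## Bibliography

### THE ISING MODEL AND RANDOM CLUSTERS

Aizenman, M., Barsky, D. J. and Fernández, R. (1987) The phase transition in a general class of Ising-type models is sharp, *J. Stat. Phys.* **47**, 343–374.

Cimasoni, D. and Duminil-Copin, H. (2013) The critical temperature for the Ising model on planar doubly periodic graphs, *Electron. J. Probab.* **18**, no. 44.

Duminil-Copin, H., Raoufi, A. and Tassion, V. (2019) Sharp phase transition for random-cluster and Potts models via decision trees, *Ann. Math.* **189**, 75–99.

Grimmett, G. (2006) *The Random-Cluster Model*, Springer, Berlin.

McCoy, B. M. (1969) Incompleteness of the critical exponent description for ferromagnetic systems containing random impurities, *Phys. Rev. Lett.* **23**, 383–386.

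### Z-INVARIANT AND ISORADIAL MODELS

Baxter, R. J. (1986) Free-fermion, checkerboard and Z-invariant lattice models in statistical mechanics, *Proc. R. Soc. Lond. A* **404**, 1–33.

Chelkak, D. (2024) Ising model and s-embeddings of planar graphs, *Ann. Sci. Éc. Norm. Supér.* **57**; arXiv:2006.14559.

Chelkak, D., Izyurov, K. and Mahfouf, R. (2023) Universality of spin correlations in the Ising model on isoradial graphs, *Ann. Probab.* **51**, 840–898.

Duminil-Copin, H., Li, J.-H. and Manolescu, I. (2018) Universality for the random-cluster model on isoradial graphs, *Electron. J. Probab.* **23**; arXiv:1711.02338.

Lis, M. (2014) Phase transition free regions in the Ising model via the Kac–Ward operator, *Commun. Math. Phys.* **331**, 1071–1086.

Lis, M. (2019) Circle patterns and critical Ising models, *Commun. Math. Phys.* **370**, 507–530; arXiv:1712.08736.

### APERIODIC LATTICE MODELS

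Baake, M., Grimm, U. and Baxter, R. J. (1994) A critical Ising model on the Labyrinth, *Int. J. Mod. Phys. B* **8**, 3579–3600.

Gallone, M. and Mastropietro, V. (2024) Universality in the 2d quasi-periodic Ising model and Harris–Luck irrelevance, *Commun. Math. Phys.* **405**, 235.

Grimm, U. and Baake, M. (1997) Aperiodic Ising models, in R. V. Moody (ed.), *The Mathematics of Long-Range Aperiodic Order*, Kluwer, Dordrecht, 199–237; arXiv:cond-mat/9604116.

Luck, J. M. (1993) A classification of critical phenomena on quasi-crystals and other aperiodic structures, *Europhys. Lett.* **24**, 359–364.

Müller, P. and Stollmann, P. (2011) Percolation Hamiltonians, in *Random Walks, Boundaries and Spectra*, Birkhäuser, Basel; arXiv:1002.5000.

### FRACTAL GRAPHS AND SELF-SIMULATION

Durand, B., Romashchenko, A. and Shen, A. (2012) Fixed-point tile sets and their applications, *J. Comput. Syst. Sci.* **78**, 731–764.

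Gács, P. (2001) Reliable cellular automata with self-organization, *J. Stat. Phys.* **103**, 45–267.

*Local order without bulk magnetization on self-similar carpet graphs*, preprint, arXiv:2612.46137.

Shinoda, M. (2002) Existence of phase transition of percolation on Sierpiński carpet lattices, *J. Appl. Probab.* **39**, 1–10.

Vezzani, A. (2003) Spontaneous magnetization of the Ising model on the Sierpinski carpet fractal, a rigorous result, *J. Phys. A* **36**, 1593–1604.
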